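\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.00in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\F}{\mathbb F}

\title{Zeros of Invariant Characters at Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $A$ acts coprimely on a finite group $G$, with fixed-point subgroup $C$. Answering a question of Navarro, Hou constructed invariant irreducible characters of $p$-groups that have a zero in $C$ although their Glauberman--Isaacs correspondents are linear. We obtain such characters from one B\'ezout identity and one orthogonality relation. The argument applies to every $p'$-group $A$ whose order is not a prime power. We also give a short direct proof of Hou's theorem that, for nilpotent $G$, a nonlinear correspondent forces a zero in $C$.
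\end{abstract}

\maketitle

\section{Introduction}
All groups are finite. Suppose that $A$ acts coprimely on $G$, put $C=C_G(A)$, and let $\Irr_A(G)$ be the set of $A$-invariant irreducible characters of $G$. We denote the Glauberman--Isaacs bijection \cite{Glauberman1968,Isaacs1973} by
\[
 \Irr_A(G)\longrightarrow\Irr(C),\qquad \chi\longmapsto\chi^*,
\]
and we put
\[
 \mathcal N_A(G)=\{\chi\in\Irr_A(G)\mid \chi\text{ has no zero in }C\}.
\]
Problem~6.3 of Navarro \cite{Navarro2023} proposes the criterion
\begin{equation}\label{eq:criterion}
 \chi^*(1)=1\quad\Longleftrightarrow\quad\chi\in\mathcal N_A(G),
\end{equation}
and Kourovka Problem~21.100 \cite{Kourovka} asks about the resulting count $|\mathcal N_A(G)|=|C/C'|$. When $A$ has prime power order, the implication from left to right is known; see Isaacs \cite[Section~7]{Isaacs2022}.

Both problems were answered in the negative by Hou \cite[Theorem~2.1]{Hou2026}, with $G$ a $p$-group for any given prime $p$, with $A$ cyclic of order a product of two primes, and with $C$ abelian. Hou's group is a wreath product $C_p\wr V$, and the zero comes from dividing the whole $A$-module $V$ into $p$ invariant parts of equal size. Finding this division requires counting the orbits of each length, solving two congruences, and verifying three inequalities for large dimensions.

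We keep the wreath product and its natural character, both of which are taken from \cite{Hou2026}, and we remove the counting. It is enough to find $p$ disjoint invariant sets of equal size in a module $M$, one of them containing $0$. They need not cover $M$: on passing to the product of $M$ with its dual, orthogonality cancels the contribution of every other point. Such sets can be read off from an identity
\[
 1+aq=br.
\]
The groups obtained are larger than Hou's. In return, no estimate is needed, and the proof extends at once to all operator groups whose order is not a prime power. B\'ezout identities between orbit lengths are an old device in the study of group actions; compare Conner and Floyd \cite{ConnerFloyd1959}.

The second result of \cite{Hou2026} is that
\[
 \chi\in\mathcal N_A(G)\quad\Longrightarrow\quad\chi^*(1)=1
\]
whenever $G$ is nilpotent. It is proved there by two inductions, using monomiality, vanishing subgroups and a lemma on conjugates avoiding a subgroup. We need none of these, because the upper central series locates a zero directly. Our argument is a coprime version of the familiar proof that a faithful irreducible character vanishes on the noncentral elements of the second center; compare \cite[Theorem~2.31]{Isaacs1976}.

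The counterexamples are in Section~2, and Section~3 extends them to other operator groups. Section~4 contains the nilpotent theorem and determines the groups $A$ for which \eqref{eq:criterion} holds on all $p$-groups.

\section{Counterexamples from orthogonality}
We first choose $p$ small invariant sets, then turn them into an invariant function with sum zero, and finally realize that sum as a trace.

\begin{theorem}\label{thm:main}
Let $p,q,r$ be distinct primes. The cyclic group $A$ of order $qr$ acts faithfully on a $p$-group $G$ in such a way that $C=C_G(A)$ is abelian and some $\chi\in\Irr_A(G)$ has a zero in $C$. For this action,
\[
 \chi^*(1)=1\qquad\text{and}\qquad|\mathcal N_A(G)|<|C/C'|.
\]
Thus Navarro's Problem~6.3 and Kourovka Problem~21.100 have negative answers among $p$-groups, for every prime $p$.
\end{theorem}

\begin{proof}
Let $E$ be the group of complex $p$th roots of unity.

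\smallskip
\emph{Step 1: the sets.}
Choose positive integers $a,b$ with $1+aq=br$, and a finite field $F$ of characteristic $p$ with $|F|>pbr$ that contains elements $\omega$ and $\zeta$ of orders $q$ and $r$. Let $A=\langle\omega\rangle\times\langle\zeta\rangle$ act coordinatewise on $M=F^2$. The action is faithful and fixes only $0$. Let $X_1$ consist of $0$ and $a$ orbits of length $q$ on the first axis. For each $\varepsilon\ne1$ in $E$, let $X_\varepsilon$ consist of $b$ orbits of length $r$ on the second axis, no orbit being used twice. Then
\begin{equation}\label{eq:sets}
 \text{the sets $X_\varepsilon\subseteq M$ are disjoint, $A$-invariant and of equal size, and $0\in X_1$.}
\end{equation}

\smallskip
\emph{Step 2: the function.}
Let $A$ act on $\widehat M=\operatorname{Hom}(M,E)$ by $(g\lambda)(x)=\lambda(g^{-1}x)$. An invariant $\lambda$ is trivial, since $\lambda(x)^{|A|}=\lambda(\sum_{g\in A}gx)=\lambda(0)=1$ and $p\nmid|A|$. So $A$ fixes only the identity of $V=M\times\widehat M$. Define $f\colon V\to E$ by
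\[
 f(x,\lambda)=
 \begin{cases}
  \varepsilon&\text{if }x\in X_\varepsilon,\\
  \lambda(x)&\text{if $x$ lies in none of the sets }X_\varepsilon.
 \end{cases}
\]
This function is $A$-invariant. In the second case $x\ne0$, so $\sum_\lambda\lambda(x)=0$. Therefore
\begin{equation}\label{eq:sum}
 \sum_{v\in V}f(v)=|\widehat M|\,|X_1|\sum_{\varepsilon\in E}\varepsilon=0.
\end{equation}

\smallskip
\emph{Step 3: the group.}
Write $V$ additively, and take a complex vector space with basis $(e_w)_{w\in V}$. For $h\colon V\to E$ and $v\in V$, put
\[
 D_he_w=h(w)e_w,\qquad T_ve_w=e_{w+v}.
\]
The products $D_hT_v$ form a $p$-group $G\cong C_p\wr V$. A matrix commuting with all $D_h$ is diagonal, and if it also commutes with all $T_v$, it is scalar. Hence the trace $\chi$ is an irreducible character of $G$.

Let $g\in A$ act on $G$ as conjugation by the permutation matrix $e_w\mapsto e_{gw}$, so that
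\[
 D_hT_v\longmapsto D_{h\circ g^{-1}}T_{gv}.
\]
This action is faithful and preserves traces, so $\chi\in\Irr_A(G)$. A fixed element has $v=0$. Thus $C$ consists of diagonal matrices and is abelian. Finally, $D_f\in C$, and $\chi(D_f)=0$ by \eqref{eq:sum}.

Since $C$ is abelian, $\chi^*$ is linear and $|\mathcal N_A(G)|<|\Irr_A(G)|=|\Irr(C)|=|C/C'|$.
\end{proof}

Three choices of the data in Step~1 cover all primes:
\[
\begin{array}{c|c|c|c}
 p&(q,r)&1+aq=br&F\\ \hline
 2&(5,3)&1+5=2\cdot3&\F_{16}\\
 3&(2,5)&1+2\cdot2=5&\F_{81}\\
 \ge5&(2,3)&1+2=3&\F_{p^2}
\end{array}
\]
In the last row, for example, $X_1=\{(0,0),(1,0),(-1,0)\}$, and each other $X_\varepsilon$ is a single orbit of length $3$.

\section{Other operator groups}
The primes $q$ and $r$ played no part after Step~1. This gives the following extension of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:general}
The conclusions of Theorem~\ref{thm:main} hold for every $p'$-group $A$ whose order has at least two prime divisors.
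\end{corollary}

\begin{proof}
Steps~2 and~3 require only a finite faithful $\F_pA$-module $M$ with $C_M(A)=0$ and sets satisfying \eqref{eq:sets}.

Let $W$ be the augmentation ideal of $\F_pA$. As $p\nmid|A|$, we have $\F_pA=W\oplus C_{\F_pA}(A)$, so $W$ is faithful and $C_W(A)=0$. For any prime $q$, a Sylow $q$-subgroup $Q$ of $A$ is proper. It therefore fixes a nonzero vector of $W$, namely the difference of the sums of two distinct cosets $Qg$ and $Qg'$. The orbit of this vector has length prime to $q$. Hence the lengths of the orbits on $W\setminus\{0\}$ have greatest common divisor $1$, and we can write
\[
 1+y_1+\dots+y_s=z_1+\dots+z_t,
\]
where each $y_i$ and each $z_j$ is such a length. In $M=W^{s+(p-1)t}$, choose one nonzero orbit from each summand so that $X_1$ can be formed from $0$ and orbits of lengths $y_1,\dots,y_s$, and each other $X_\varepsilon$ from orbits of lengths $z_1,\dots,z_t$. These sets satisfy \eqref{eq:sets}.
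\end{proof}

The applications to direct powers and Carter subgroups in \cite[Section~3]{Hou2026} depend only on the statement of Theorem~\ref{thm:main}, with $q$ and $r$ odd. They therefore apply to our examples without change.

\section{The two implications}

\subsection{Operator groups of prime power order}
We recall why the hypothesis of Corollary~\ref{cor:general} is necessary. This result is known \cite[Section~7]{Isaacs2022}, and we use it only in Corollary~\ref{cor:final}.

\begin{proposition}\label{prop:qgroup}
Let a $q$-group $A$ act coprimely on $G$. If $\chi\in\Irr_A(G)$ and $\chi^*(1)=1$, then $\chi\in\mathcal N_A(G)$.
\end{proposition}

\begin{proof}
By \cite[Theorem~13.14]{Isaacs1976}, we have $\chi_C=e\chi^*+q\Delta$, where $e$ is an integer not divisible by $q$ and $\Delta$ is a character of $C$ or zero. If $\chi(c)=0$ with $c\in C$, then $e/q=-\Delta(c)\chi^*(c^{-1})$ is an algebraic integer, which is impossible.
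\end{proof}

\subsection{Zeros in nilpotent groups}
Apart from bijectivity, we need one standard property of the correspondence. It is \cite[Theorem~13.29]{Isaacs1976} for solvable $A$ and \cite[Lemma~2.5]{Wolf1979} in general; see also \cite[Lemma~7.2]{Isaacs2022}.

\begin{lemma}\label{lem:over}
Let $A$ act coprimely on a group $H$, and let $N$ be an $A$-invariant normal subgroup of $H$. Then $\psi\in\Irr_A(H)$ lies over $\theta\in\Irr_A(N)$ if and only if $\psi^*\in\Irr(C_H(A))$ lies over $\theta^*\in\Irr(C_N(A))$.
\end{lemma}

\begin{theorem}[Hou]\label{thm:nilpotent}
Let $A$ act coprimely on a nilpotent group $G$. Then $\chi^*$ is linear for every $\chi\in\mathcal N_A(G)$.
\end{theorem}

\begin{proof}
Let $\chi\in\Irr_A(G)$, and suppose that $\chi^*$ is afforded by a representation $\rho$ of degree greater than $1$. Let $N$ be the last term of the upper central series of $G$ for which $\rho(C\cap N)$ consists of scalars. Then $N<G$, and the next term contains some $c\in C$ with $\rho(c)$ not scalar. We show that $\chi(c)=0$.

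The subgroup $K=N\langle c\rangle$ is $A$-invariant. It is normal in $G$, because $cN$ is central in $G/N$, and $C\cap K=(C\cap N)\langle c\rangle$. Eigenvectors for two different eigenvalues of $\rho(c)$ thus afford two distinct linear characters of $C\cap K$ that lie under $\chi^*$ and agree on $C\cap N$. Write them as $\eta^*$ and $\xi^*$, and their common restriction as $\theta^*$, where $\eta,\xi\in\Irr_A(K)$ and $\theta\in\Irr_A(N)$. By Lemma~\ref{lem:over}, both $\eta$ and $\xi$ lie under $\chi$ and over $\theta$. In particular, $\xi$ is a constituent of
\[
 (\eta_N)^K=\sum_{\mu\in\Irr(K/N)}\mu\eta .
\]
So $\xi=\mu\eta$ for a linear character $\mu$ of the cyclic group $K/N$, and $\mu(c)\ne1$ because $\xi\ne\eta$. Every $G$-conjugate of $c$ lies in $cN$. Clifford's theorem, applied first to $\xi$ and then to $\eta$, now gives
\[
 \frac{\chi(c)}{\chi(1)}
 =\frac1{|G|}\sum_{g\in G}\frac{\xi(c^g)}{\xi(1)}
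 =\frac{\mu(c)}{|G|}\sum_{g\in G}\frac{\eta(c^g)}{\eta(1)}
 =\mu(c)\,\frac{\chi(c)}{\chi(1)}.
\]
Hence $\chi(c)=0$.
\end{proof}

\begin{corollary}\label{cor:final}
Every coprime action on a nilpotent group $G$ satisfies $|\mathcal N_A(G)|\le|C/C'|$. For a prime $p$ and a nontrivial $p'$-group $A$, the criterion \eqref{eq:criterion} holds for all actions of $A$ on $p$-groups if and only if $|A|$ is a prime power.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nilpotent}, the correspondence embeds $\mathcal N_A(G)$ in the set of linear characters of $C$, which proves the inequality. If $|A|$ is a prime power, Proposition~\ref{prop:qgroup} supplies the other half of \eqref{eq:criterion}. Otherwise Corollary~\ref{cor:general} provides a counterexample.
\end{proof}

It follows that the orders $15$, $10$ and $6$ of the operator groups listed in Section~2 are the least possible for their respective primes.

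\end{document}
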